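# Vanishing orders of Siegel modular forms and symplectic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every boundary component of the Siegel modular variety of genus $g$, we determine the largest vanishing order per unit weight of a modular form, up to a factor $1+O(\log g/g)$.

## 1. Introduction

Jacobi's $\Delta$-function is extremal among modular forms of one variable: a nonzero form of weight $k$ vanishes at the cusp to order at most $k/12$, with equality for the powers of $\Delta$. The same constant appears in geometry. For a semistable family of elliptic curves over a complex projective curve,
$$\sum_p\phi_p=12\,h,\tag{1.1}$$
where $h$ is the degree of the Hodge bundle and $\phi_p$ is the number of components of the singular fiber at $p$.

Yoshikawa [Y] showed that the analytic torsion of the theta divisor gives an analogue $\Delta_g$ of $\Delta$ in genus $g>1$. It is a cusp form of weight $(g+3)g!/2$, and by Mumford [M] its order at the highest dimensional cusp is $(g+1)!/12$. For large $g$ it is far from extremal, since Tai's dimension count [T] gives forms whose ratio of order to weight grows linearly in $g$. One is led to ask what replaces the constant $1/12$. The question arises at each of the cusps $\mathcal A_{g-1},\dots,\mathcal A_0$ of $\mathcal A_g=Sp(2g;\mathbb Z)\backslash\mathfrak S_g$, and we answer it asymptotically at all of them.

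Let $f=\sum a(T)e^{2\pi i\operatorname{Tr}(T\tau)}$ be a nonzero Siegel modular form of genus $g>1$. Let $1\le r\le g$, and let $T_1$ be the upper left $r\times r$ block of $T$. The order of $f$ at the cusp $\mathcal A_{g-r}$ is
$$\operatorname{ord}_r(f):=\min\{(\det T_1)^{1/r};\ a(T)\ne0\}.\tag{1.2}$$
Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
$$\delta_{g,r}:=\left(\frac{\xi(2g)\,\xi(2g-2)\cdots\xi(2g-2r+2)}{\xi(2)\,\xi(3)\cdots\xi(r)}\right)^{\frac{2}{r(2g-r+1)}}.\tag{1.3}$$

**Main Theorem (Theorems 5.1, 5.2).** *There is an absolute constant $C$ such that the following hold for every $g>1$.*

1. *Some nonzero cusp form $f$, of some weight $k$, satisfies $\operatorname{ord}_r(f)\ge\frac{k}{4\pi}\delta_{g,r}$ for all $1\le r\le g$ simultaneously.*
2. *Every nonzero modular form $f$ of weight $k$ satisfies $\operatorname{ord}_r(f)\le g^{C/g}\frac{k}{4\pi}\delta_{g,r}$ for all $1\le r\le g$.*

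By Stirling's formula,
$$\delta_{g,r}=\frac g{\pi e}\Big(1+O_r\Big(\frac{\log g}g\Big)\Big)\quad(r\text{ fixed}),\qquad\delta_{g,g}\sim e^{-3/4}\sqrt{\frac{2g}\pi}.\tag{1.4}$$

The case $r=g$ concerns a question going back to Siegel [S1]: how many Fourier coefficients determine a cusp form? Poor and Yuen [P-Y] showed that those with $(\det T)^{1/g}\le Cgk$ suffice. The Main Theorem lowers $g$ to $\sqrt g$ and gives the optimal constant. As $k\to\infty$, the number of classes of $T$ required is at most $g^{O(g)}$ times the dimension of the space of forms, whereas the earlier bound gives the factor $g^{g^2/4+o(g^2)}$.

The case $r=1$ is the problem of the slope of $\mathcal A_g$. There the existence statement is Tai's (see [G]), and bounds in the other direction go back to Eichler [E]. Bakker and Grushevsky [B-G] have recently improved these bounds. We claim no priority for $r=1$; our contribution concerns the deeper cusps $r\ge2$.

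Section 6 gives two applications. For each fixed type of toroidal boundary divisor, we find the asymptotically maximal vanishing order along it (Theorem 6.1). We also prove an analogue of (1.1) for families of Abelian varieties not contained in a fixed divisor, with the asymptotically optimal coefficient for totally degenerate fibers (Theorem 6.2). We do not know how to extend Theorem 6.1 uniformly to all boundary divisors.

Part (1) extends Tai's count to all cusps. Part (2) starts from the maximum principle used in [S1], [E], [P-Y], but applies it at typical points of $\mathcal A_g$ instead of at a maximum point of the Petersson norm. This requires two estimates. Property (T) bounds the upward fluctuation of $k^{-1}\log\|f\|$ independently of $f$ and $g$. A second moment estimate for isotropic sublattices shows that horospheres are equidistributed just beyond the level $\delta_{g,r}$. For single vectors in symplectic lattices, the first and second moments are due to Buser–Sarnak [B-S] and Kelmer–Yu [K-Y], the latter also by means of Eisenstein series.

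## 2. Symplectic Lattices and Eisenstein Series

This section fixes notation and recalls the classical formulas that we need. The letter $C$ denotes positive constants which may change from line to line. They are absolute unless stated otherwise. Put
$$m=g-r,\qquad n_a=2m+a+1,\qquad n=n_r,\qquad d_g=g(g+1)/2.$$
Set $\xi_1=1$ and $\xi_v=\xi(v)$ for $v\ge2$. Define
$$\Xi_p=\prod_{i=1}^p\xi_i,\quad V_p=\prod_{i=1}^p\xi_{2i},\quad\gamma(p,q)=\frac{\Xi_p\Xi_q}{\Xi_{p+q}},\quad c(g,r)=\frac{\Xi_rV_{g-r}}{V_g},\quad\ell(v)=\log\frac{\xi_{v+1}}{\xi_v}.$$
Thus $c(g,r)\,\delta_{g,r}^{rn/2}=1$.

Let $\Gamma_g=Sp(2g;\mathbb Z)$. Let $\mathcal P_r$ be the cone of positive definite $r\times r$ matrices, and $\mathcal X_r$ the space of Euclidean lattices of rank $r$ and covolume one. The invariant probability measures of $\mathcal A_g$ and $\mathcal X_r$ are denoted by $\mu_g$ and $\mu'_r$.

For $\tau=X+iY\in\mathfrak S_g$, the lattice $\Lambda_\tau=\mathbb Z^g+\tau\mathbb Z^g$ carries its Riemann form and the metric ${}^tzY^{-1}\bar z$. All sublattices below are primitive, and $H(M)$ is the covolume of $M$. Let $\mathcal I_r(\tau)$ be the set of isotropic sublattices of rank $r$.

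Write $\tau=\left(\begin{smallmatrix}\tau_1&z\\{}^tz&\tau_2\end{smallmatrix}\right)$ with $\tau_2\in\mathfrak S_m$. The upper left $r\times r$ block $S(\tau)$ of $Y^{-1}$ is the Gram matrix of $\mathbb Z^r\in\mathcal I_r(\tau)$. Let $P$ be the parabolic subgroup attached to this sublattice, and $N$ its unipotent radical. The map $\tau\mapsto(S(\tau),\tau_2)$ identifies $N(\mathbb R)\backslash\mathfrak S_g$ with
$$\mathcal Y:=\mathcal P_r\times\mathfrak S_m.$$
For a function $\varphi$ on $\mathcal A_g$, its average $\varphi_P$ over $N(\mathbb Z)\backslash N(\mathbb R)$ is a function on $\mathcal Y$. It descends to
$$\bar{\mathcal Y}:=(GL_r(\mathbb Z)\times\Gamma_m)\backslash\mathcal Y=\mathbb R_{>0}\times\mathcal X_r\times\mathcal A_m.$$
Each $M\in\mathcal I_r(\tau)$ defines a point $[M]\in\bar{\mathcal Y}$, consisting of $H(M)$, the shape of $M$, and $M^\perp/M$. Put $d\bar\mu=H^{n-1}dH\,d\mu'_r\,d\mu_m$.

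**Theorem 2.1 (Minkowski, Siegel [S2]).** *The volume of $\mathcal A_g$ for $dX\,dY/(\det Y)^{g+1}$ is $2V_g$. The volume of $\{S\in GL_r(\mathbb Z)\backslash\mathcal P_r;\ \det S\le D\}$ for $\prod_{i\le j}ds_{ij}$ is $\frac2{r+1}\Xi_rD^{(r+1)/2}$.*

Unfolding gives the usual mean value formulas (cf. [Sc]). For $F\ge0$ and $0<a<r$,
$$\int_{\mathcal A_g}\sum_{M\in\mathcal I_r(\tau)}F([M])\,d\mu_g=c(g,r)\int_{\bar{\mathcal Y}}F\,d\bar\mu,\tag{2.1}$$
$$\int_{\mathcal X_r}\sum_{A\subset M,\ \operatorname{rk}A=a}F\,d\mu'_r(M)=\gamma(a,r-a)\int F\,H^{r-1}dH\,d\mu'_a\,d\mu'_{r-a}.\tag{2.2}$$
In (2.2), $F$ is a function of $H=H(A)$ and of the shapes of $A$ and $M/A$.

For $\eta>0$, consider the convergent Eisenstein series
$$E(\tau):=\sum_{M\in\mathcal I_r(\tau)}H(M)^{-n-\eta}.$$
Its Langlands parameter is $(m+1+\eta,\dots,g+\eta;-m,\dots,-1)$. The roots of $N$ are indexed by
$$R=\{(x,y)\in\mathbb Z^2;\ m<x\le g,\ -m\le y<x\}.$$
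The value of the parameter on the coroot indexed by $(x,y)$ is $v_{x,y}=x+y+\eta$ if $y\le m$, and $v_{x,y}=x+y+2\eta$ otherwise. By telescoping,
$$\sum_{(x,y)\in R}\ell(x+y)=-\log c(g,r).\tag{2.3}$$

The double cosets of $P$ are indexed by the integers $a,b\ge0$ with
$$j:=a+b\le r,\qquad b\le m.\tag{2.4}$$
A pair $M,M'$ has type $(a,b)$ if $\operatorname{rk}(M\cap M')=a$ and $\operatorname{rk}(M\cap M'^\perp)=j$. Cut the parameter into consecutive blocks $(\lambda_1,\lambda_2,\lambda_3;\lambda_4,\lambda_5)$ of lengths $a,b,r-j,b,m-b$. The shortest Weyl element of type $(a,b)$ sends it to $(\lambda_1,\lambda_4,-\lambda_3^{\rm rev};\lambda_2,\lambda_5)$, where "rev" reverses the order. The roots which remain positive form the set $R_{a,b}\subset R$ of pairs satisfying one of the following:

- (i) $x$ or $y$ lies in $(m,m+a]$;
- (ii) $x>m+a$ and $y<b-m$;
- (iii) $m+a<x\le m+j$, and either $|y|\le m-b$ or $y>m+a$.

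Langlands' formula for the constant term, with the Gindikin–Karpelevich evaluation of the intertwining integrals, then takes the following form.

**Theorem 2.2 ([L], [M-W, II.1.7]).**
$$E_P([M])=\sum_{a,b}c_{a,b}\sum_{A,B,L}\frac{H(M)^{j+\eta}}{H(A)^{n_a+\eta}\,H(B)^{r+b+\eta}\,H(L)^{n_a+\eta}},\qquad c_{a,b}=\prod_{R\setminus R_{a,b}}\frac{\xi(v_{x,y})}{\xi(v_{x,y}+1)}.$$
*Here $A\subset B\subset M$ have ranks $a$ and $j$, and $L\subset M^\perp/M$ is isotropic of rank $b$.*

## 3. Horospheres and Second Moments

**Definition 3.1.** A probability measure $\nu$ on $\mathcal Y$ or $\bar{\mathcal Y}$ is *$K$-bounded* if $\int\varphi_P\,d\nu\le K\|\varphi\|_2$ for every bounded Borel function $\varphi\ge0$ on $\mathcal A_g$.

The group $GL_r(\mathbb R)$ acts on $\mathcal Y$ by $U\cdot(S,\tau_2)=({}^tU^{-1}SU^{-1},\tau_2)$. Let $\mathcal K_r\subset\mathcal P_r$ be the set of forms for which every sublattice of $\mathbb Z^r$ has covolume at least one. The results of this section are the following two propositions.

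**Proposition 3.1.** *There is an absolute constant $r_0$ with the following property. For $r_0\le r\le g$, there is a probability measure $\nu$ on $\mathcal Y$, supported in $(\det S)^{1/r}\le e^{2/g}\delta_{g,r}$, such that $\nu$ and $U_*\nu$ are $g^C$-bounded for $U=(1-1/g)^{1/2}1_r$.*

**Proposition 3.2.** *Fix $r$. There are probability measures $\nu[S_0]$ on $\mathcal Y$, indexed by $S_0\in\mathcal P_r$, such that $U_*\nu[S_0]=\nu[U\cdot S_0]$ and $S=\frac g{\pi e}(S_0+O(1/g))$ on the support of $\nu[S_0]$. If $S_0\in\mathcal K_r$, then $\nu[S_0]$ is $g^C$-bounded. The constants here depend on $r$ and $S_0$.*

Put $h'_0=0$ and $h'_b=\frac b2(\log\delta_{m,b}-2)$ for $1\le b\le m$. Let $\mathcal G''\subset\mathcal A_m$ be the set of lattices in which every isotropic sublattice of rank $b$ has covolume at least $e^{h'_b}$, for all $b$. By (2.1),
$$\mu_m(\mathcal G'')\ge1-\sum_{b=1}^me^{-b(2m-b+1)}\ge\tfrac12.$$
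Given real numbers $h_0=0,h_1,\dots,h_r$, put
$$\Phi(a,b):=\sum_{R_{a,b}}\ell(x+y)+\log\big(\gamma(a,r-a)\,\gamma(b,r-j)\,c(m,b)\big)-(2m+1-b)h_a-j(h_j+h'_b).\tag{3.1}$$

**Lemma 3.1.** *Suppose that $\log H_0$ and the $h_a$ are $O(g^2)$. Let $\mathcal G'\subset\mathcal X_r$ have positive measure. Suppose that for each lattice in $\mathcal G'$, rescaled to covolume $H_0$, every sublattice of rank $a\le r$ has covolume at least $e^{h_a}$. Then the normalized restriction $\nu$ of $\bar\mu$ to*
$$\mathcal G=[H_0,e^{1/g}H_0]\times\mathcal G'\times\mathcal G''$$
*is $K$-bounded, with $K^2\le Cg^6\,\mu'_r(\mathcal G')^{-2}\max_{a,b}e^{\Phi(a,b)}$.*

*Proof.* Let $\mathcal N(\tau)$ be the number of $M\in\mathcal I_r(\tau)$ with $[M]\in\mathcal G$. By (2.1),
$$I:=\int\mathcal N\,d\mu_g\ge\frac1{2g}\,c(g,r)\,H_0^n\,\mu'_r(\mathcal G').$$
Unfolding gives $\int\varphi_P\,d\nu=I^{-1}\int\varphi\,\mathcal N\,d\mu_g$, so we may take $K=\|\mathcal N\|_2/I$. Choose $\eta=g^{-3}$. Then $\mathcal N\le CH_0^nE$, and hence
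$$K^2=\frac1I\int\mathcal N_P\,d\nu\le\frac{Cg}{c(g,r)\,\mu'_r(\mathcal G')}\int E_P\,d\nu.\tag{3.2}$$

Exactly one pair in $R$ has $x+y=1$, and its factor in $c_{a,b}$, when present, is $O(g^3)$. Each of the other $O(g^2)$ factors is $e^{-\ell(x+y)}(1+O(\eta))$. By (2.3),
$$c_{a,b}\le Cg^3\,c(g,r)\exp\sum_{R_{a,b}}\ell(x+y).\tag{3.3}$$
On $\mathcal G$, removing $\eta$ from the exponents in Theorem 2.2 costs at most a bounded factor.

Fix $H(M)$. By two applications of (2.2), the flags $A\subset B$ have mean density
$$\gamma(a,r-a)\,\gamma(b,r-j)\,H(A)^jH(B)^{r-a}H(M)^{-j}\,\frac{dH(A)}{H(A)}\frac{dH(B)}{H(B)}.$$
When two of $0,A,B,M$ coincide, the same formula holds with the redundant differentials omitted. By (2.1), the lattices $L$ have mean density $c(m,b)H(L)^{2m-b+1}dH(L)/H(L)$ when $b>0$.

Multiply these densities by the summand of Theorem 2.2. The power of $H(M)$ cancels, and there remains
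$$H(A)^{-(2m+1-b)}\,H(B)^{-j}\,H(L)^{-j}.$$
We integrate this over $H(A)\ge e^{h_a}$, $H(B)\ge e^{h_j}$, $H(L)\ge e^{h'_b}$. Each variable of integration has exponent at most $-1$, so the integral is bounded by the value at the lower limits. Together with (3.3), this gives
$$\int E_P\,d\nu\le\frac{Cg^3\,c(g,r)}{\mu'_r(\mathcal G')}\sum_{a,b}e^{\Phi(a,b)}.$$
There are $O(g^2)$ pairs $(a,b)$, so the lemma follows from (3.2). ∎

The next lemma is a computation with Stirling's formula. It is proved in the Appendix.

**Lemma 3.2.**

1. *Fix $C_1$, and let $h_a=\frac a2\big(\log\delta_{g,r}+\frac{r-a}r(\log r-C_1)\big)$. There is $r_0$, depending only on $C_1$, such that $\Phi(a,b)\le0$ for all $a,b$ whenever $r_0\le r\le g$.*
2. *If $r$ is fixed and $h_a=\frac a2\log\frac g{\pi e}+O(1/g)$, then $\Phi(a,b)=O(\log g)$.*

*Proof of Proposition 3.1.* Since $\ell(v)=\frac12\log v+O(1)$ and $\max(a,r-a)\ge r/2$, we have
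$$-\log\gamma(a,r-a)=\sum_{x=1}^a\sum_{y=1}^{r-a}\ell(x+y-1)\ge\frac{a(r-a)}2(\log r-C).$$
Take $H_0=\delta_{g,r}^{r/2}$ and $h_a$ as in Lemma 3.2 (1). Let $0<a<r$. By (2.2), the probability that a lattice of covolume $H_0$ has a sublattice of rank $a$ and covolume less than $e^{h_a}$ is at most
$$\frac1r\,\gamma(a,r-a)\exp\Big(\frac{a(r-a)}2(\log r-C_1)\Big).$$
This is at most $1/(2r)$ for a suitable absolute $C_1$. Thus Lemma 3.1 applies with $\mu'_r(\mathcal G')\ge\frac12$. Let $\nu$ be a lift to $\mathcal Y$ of the resulting measure. Passing to $U_*\nu$ only increases $H_0$ by a bounded factor, so the same lemma applies to it. ∎

*Proof of Proposition 3.2.* Put $H_0=\det(\frac g{\pi e}S_0)^{1/2}$. Let $\nu[S_0]$ be the normalized product of three measures:

- $H^{n-1}dH$ on $[H_0,e^{1/g}H_0]$;
- the invariant measure on the ball of radius $1/g$ about $S_0/(\det S_0)^{1/r}$ in $SL_r(\mathbb R)/SO(r)$;
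- a fixed lift of $\mu_m|_{\mathcal G''}$.

The first two assertions are clear. The ball maps with bounded multiplicity onto a set $\mathcal G'\subset\mathcal X_r$ of measure at least $g^{-C}$. If $S_0\in\mathcal K_r$, Lemma 3.1 applies with $h_a$ as in Lemma 3.2 (2). ∎

## 4. Petersson Norms and the Heat Flow

Let $\mathcal L\le0$ be the Laplacian of the metric $\operatorname{Tr}(Y^{-1}d\tau\,Y^{-1}d\bar\tau)$. Then $\mathcal L\log\det Y=-d_g$. We have $\det S=\det\operatorname{Im}\tau_2/\det Y$, and $P(\mathbb R)$ acts transitively on $\mathfrak S_g$. A computation at $\tau=i1_g$ therefore gives $\mathcal L\log\det S=d_g-d_m=rn/2$ and $|\nabla\log\det S|^2=r$. Hence
$$e^{t\mathcal L}(\det S)^s=e^{trs(s+n/2)}(\det S)^s,\qquad e^{t\mathcal L}S[x]^s=e^{ts(s+g)}S[x]^s,\tag{4.1}$$
where $S[x]={}^txSx$ and $x\in\mathbb R^r\setminus\{0\}$. The second formula is a translate of the case $r=1$ of the first.

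**Lemma 4.1.** *The spectrum of $-\mathcal L$ on the functions of mean zero in $L^2(\mathcal A_g)$ lies in $[c_0g^2,\infty)$, for an absolute $c_0>0$.*

*Proof.* Let $\varphi$ be a function of mean zero and finite energy. Regard it as a $U(g)$-invariant vector in $L^2_0(\Gamma_g\backslash Sp(2g;\mathbb R))$. On the tangent space $\mathfrak p$, the quadratic form $Z\mapsto\|Z\varphi\|_2^2$ is $U(g)$-invariant. Since $\mathfrak p$ is irreducible, this form equals $|Z|^2\|\nabla\varphi\|_2^2/(2d_g)$.

The standard subgroup $Sp(4;\mathbb R)$ has property (T) [B-H-V], and by Moore's ergodicity theorem it has no invariant vector in $L^2_0$. As $\varphi$ is $U(2)$-invariant, there is $Z\in\mathfrak p\cap\mathfrak{sp}(4;\mathbb R)$ with $|Z|\le C$ and
$$\|\varphi\|_2\le C\|e^Z\varphi-\varphi\|_2\le C\|Z\varphi\|_2.$$
These constants depend only on $Sp(4;\mathbb R)$. The lemma follows. ∎

Let $f$ be a nonzero cusp form of weight $k$, and put
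$$u:=k^{-1}\log\|f\|^2=\log\det Y+\tfrac2k\log|f|.$$
Multiply $f$ by a constant so that $0$ is a median of $u$. Let $w=\max(u,0)$, and let $\chi$ be the characteristic function of $\{u\ge0\}$.

**Lemma 4.2.** $\|w\|_4\le C$.

*Proof.* The function $w$ is Lipschitz with compact support, and $\mathcal Lu=-d_g$ near that support. Hence
$$\int|\nabla w^2|^2=\frac43\int\nabla w^3\cdot\nabla u=\frac43d_g\int w^3.$$
Since $w$ vanishes on a set of measure at least $\frac12$, the variance of $w^2$ is at least $\frac12\int w^4$. Lemma 4.1 gives $\int w^4\le C\int w^3\le C\|w\|_4^3$. ∎

For a positive semidefinite $r\times r$ matrix $Q$, put
$$\operatorname{ord}_Q(f):=\inf\{\operatorname{Tr}(QT_1);\ a(T)\ne0\}.$$
The inequality of arithmetic and geometric means gives
$$\operatorname{ord}_Q(f)\ge r(\det Q)^{1/r}\operatorname{ord}_r(f).\tag{4.2}$$

**Lemma 4.3.** *Let $S=S(\tau)$ and $S'\in\mathcal P_r$, and suppose that $Q=S^{-1}-S'^{-1}\ge0$. Put $\tau(\zeta)=\tau+\zeta\operatorname{diag}(Q,0)$ and*
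$$\beta(S,S'):=\frac{4\pi}k\operatorname{ord}_Q(f)-\log\frac{\det S'}{\det S}.$$
*Then*
$$u(\tau)+\beta(S,S')\le\int_{\mathbb R}u(\tau(x-i))\frac{dx}{\pi(1+x^2)}.\tag{4.3}$$

*Proof.* By the absolute convergence of the Fourier series, $e^{-2\pi i\zeta\operatorname{ord}_Q(f)}f(\tau(\zeta))$ is bounded and holomorphic on $\operatorname{Im}\zeta\ge-1$. Apply the Poisson inequality at $\zeta=0$ to the logarithm of its modulus. On the boundary line, $S(\tau(x-i))=S'$ and $\det\operatorname{Im}\tau(x-i)=\det Y\det S/\det S'$. This gives (4.3). ∎

The proof uses only the Fourier expansion of $f$, not its modularity.

Since $w\ge0$ and $w\ge u$, (4.3) remains true with $w(\tau)+\beta\chi(\tau)$ on the left and $w$ on the right. Translation by $\zeta\operatorname{diag}(Q,0)$ commutes with $N(\mathbb R)$, and it belongs to $N(\mathbb R)$ when $\zeta$ is real. Averaging over $N(\mathbb Z)\backslash N(\mathbb R)$ thus gives
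$$w_P(S,\tau_2)+\beta(S,S')\,\chi_P(S,\tau_2)\le w_P(S',\tau_2).\tag{4.4}$$

The heat flow commutes with isometries. It therefore descends to $\mathcal Y$, and it commutes with $\varphi\mapsto\varphi_P$ and with the action of $GL_r(\mathbb R)$. We write $\nu_t$ for the evolution of a measure $\nu$ on $\mathcal Y$.

**Proposition 4.1.** *Let $U\in GL_r(\mathbb R)$, and suppose that $\nu$ and $U_*\nu$ are $K$-bounded. Let $0<\varepsilon\le1$, and let $\Omega\subset\mathcal Y$ be a Borel set on which $U\cdot S\ge S$ and $\beta(S,U\cdot S)\ge\varepsilon$. Then, for every $t>0$,*
$$\varepsilon\le C\Big(Ke^{-c_0g^2t}+\nu_t(\mathcal Y\setminus\Omega)^{1/2}\Big).$$

*Proof.* Put $\kappa=Ke^{-c_0g^2t}$ and $p=\nu_t(\mathcal Y\setminus\Omega)$. We may assume $\kappa,p\le\frac18$. For a bounded function $\varphi$ with mean $\bar\varphi$, Lemma 4.1 gives
$$\Big|\int\varphi_P\,d\nu_t-\bar\varphi\Big|=\Big|\int(e^{t\mathcal L}\varphi-\bar\varphi)_P\,d\nu\Big|\le\kappa\|\varphi\|_2.$$
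The same holds for $U_*\nu_t=(U_*\nu)_t$. Apply this to $\chi$, $w$ and $w^2$. Lemma 4.2 and the Cauchy–Schwarz inequality yield
$$\int_\Omega\chi_P\,d\nu_t\ge\tfrac14,\qquad\int_\Omega w_P\,d\nu_t\ge\bar w-C\kappa-C\sqrt p,\qquad\int w_P\,d(U_*\nu_t)\le\bar w+C\kappa.$$
Now integrate (4.4) over $\Omega$ with $S'=U\cdot S$. ∎

## 5. Vanishing Orders at the Cusps

**Theorem 5.1.** *For $g>1$, there is a nonzero cusp form $f$, of some weight $k$, such that $\operatorname{ord}_r(f)\ge\frac k{4\pi}\delta_{g,r}$ for all $1\le r\le g$.*

**Theorem 5.2.** *For $g>1$ and $1\le r\le g$, there is a finite set $\mathcal Q\subset\mathcal P_r$ of integral matrices with the following property. For every nonzero modular form $f$ of weight $k$, some $Q\in\mathcal Q$ satisfies*
$$\operatorname{ord}_Q(f)\le g^{C/g}\,\frac k{4\pi}\,\delta_{g,r}\cdot r(\det Q)^{1/r}.$$

By (4.2), these two theorems imply the Main Theorem. For the first we need a dimension bound which is uniform in the index of a Jacobi form. Put
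$$v_m:=2^{m(m-1)/2}(4\pi)^{-d_m}\cdot2V_m.$$
The space $M_k$ of modular forms of genus $g$ satisfies $\dim M_k\sim v_gk^{d_g}$ as $k\to\infty$ through sufficiently divisible integers [T].

**Lemma 5.1.** *Fix $m\ge1$ and $\varepsilon>0$. Let $\mathcal V$ be a space of holomorphic maps $\psi:\mathfrak S_m\to\mathbb C^d$ for which $\|\psi\|^2=(\det Y)^\kappa|\psi|^2$ is $\Gamma_m$-invariant. Suppose that each $\psi$ has a Fourier expansion whose exponents $T$ are positive definite, have bounded denominators, and satisfy $T[x]\ge\varepsilon\kappa$ for $x\in\mathbb Z^m\setminus\{0\}$. Then*
$$\dim\mathcal V\le(1+o(1))\,d\,v_m\kappa^{d_m}\qquad(\kappa\to\infty),$$
*uniformly in $d$ and $\mathcal V$.*

*Proof.* Let $\psi\ne0$. As for any cusp form, $\|\psi\|$ tends to zero at infinity on $\mathcal A_m$, so it has a maximum point $\tau$. Apply Lemma 4.3 to the scalar function $\langle\psi,\psi(\tau)\rangle$, with $r=1$ and $S'=2S$. Maximality forces $\beta\le0$, and hence $S(\tau)\ge\varepsilon$. The same holds at every translate of $\tau$. By Mahler's criterion, $\tau$ lies in a compact subset of $\mathcal A_m$ depending only on $\varepsilon$.

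Let $B(\tau)$ be a ball of any fixed radius. Use the bounded model centered at $\tau$. The sub-mean value inequality on circles and Laplace's method give
$$\|\psi(\tau)\|^2\le\Big(\int_{B(\tau)}\det(1-Z\bar Z)^\kappa d\mu_m\Big)^{-1}\int_{B(\tau)}\|\psi\|^2d\mu_m=(1+o(1))\,v_m\kappa^{d_m}\int_{B(\tau)}\|\psi\|^2d\mu_m.$$

Suppose that $\psi$ has $L^2$-norm one. Applied at a maximum point, this inequality gives $\sup\|\psi\|^2=O_{m,\varepsilon}(\kappa^{d_m})$. At a point with stabilizer $\pm1$, a small ball embeds in $\mathcal A_m$, and we get $\|\psi(\tau)\|^2\le(1+o(1))v_m\kappa^{d_m}$.

For an orthonormal system $\{\psi_i\}$ in $\mathcal V$, the sum $\sum_i\|\psi_i(\tau)\|^2$ is at most $d$ times either bound. Integrate it and use dominated convergence. ∎

**Proof of Theorem 5.1.** In this proof $g$ is fixed. Let $F$ be a nonzero cusp form of even weight $k_0$, for instance $\Delta_g^2$. Fix a small rational $\varepsilon>0$. For sufficiently divisible even $k$, put
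$$W_k=F^{\varepsilon k}\,M_{k-\varepsilon kk_0}.$$
Then $\dim W_k\sim(1-\varepsilon k_0)^{d_g}v_gk^{d_g}$. Every Fourier index $T$ of a form in $W_k$ has minimum at least $\varepsilon k$ on $\mathbb Z^g\setminus\{0\}$.

Fix $r$ and a half-integral $T_1\in\mathcal P_r$ with minimum at least $\varepsilon k$ and $(\det T_1)^{1/r}<k\delta_{g,r}/4\pi$. We count the linear conditions on $W_k$ which make the Fourier–Jacobi coefficient of index $T_1$ vanish.

Suppose first that $m>0$. By the theta decomposition [Z], this coefficient is equivalent to a vector $(\psi_\alpha(\tau_2))$ indexed by $\alpha\in\mathbb Z^{r\times m}/2T_1\mathbb Z^{r\times m}$. The function $(\det\operatorname{Im}\tau_2)^{k-r/2}\sum|\psi_\alpha|^2$ is $\Gamma_m$-invariant. Since $k$ is even, $\psi_{-\alpha}=\psi_\alpha$. Thus the vector takes values in a space of dimension at most $\frac12(\det(2T_1)^m+2^{rm})$.

The exponents of the $\psi_\alpha$ are the Schur complements $T'$ of $T_1$ in the indices $T$. For primitive $x\in\mathbb Z^m$, Hermite's inequality gives
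$$T'[x]=\frac{\det(T|_{\mathbb Z^r\oplus\mathbb Zx})}{\det T_1}\ge\varepsilon'k,$$
where $\varepsilon'>0$ depends only on $g$ and $\varepsilon$. By Lemma 5.1, the number of conditions is at most
$$\big(\tfrac12+o(1)\big)\det(2T_1)^m\,v_mk^{d_m},\tag{5.1}$$
uniformly in $T_1$. For $m=0$ there is one condition, and (5.1) still holds because $v_0=2$.

It suffices to take one $T_1$ from each $GL_r(\mathbb Z)$-class. For reduced $T_1$, the matrices $T_1/k$ lie in a fixed bounded semialgebraic set. Half-integral matrices have density $2^{r(r-1)/2}$. The sum of (5.1) is therefore a Riemann sum, and by Theorem 2.1 it is at most
$$(1+o(1))\,2^{rm+r(r-1)/2}\,\frac{\Xi_r}n\Big(\frac{k\delta_{g,r}}{4\pi}\Big)^{rn/2}v_mk^{d_m}=\frac{1+o(1)}{2g-r+1}\,v_gk^{d_g}.\tag{5.2}$$
Finally, $\sum_{r=1}^g(2g-r+1)^{-1}<\log2<1$. For small $\varepsilon$ and large $k$, some nonzero form in $W_k$ satisfies all the conditions. ∎

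**Proof of Theorem 5.2.** Replacing $f$ by $f^lF$ and letting $l\to\infty$, we may assume that $f$ is a cusp form. For each fixed $g$, Siegel's theorem [S1] gives an index $T$ with $a(T)\ne0$ and $\operatorname{Tr}T=O_g(k)$. Thus $\mathcal Q=\{1_r\}$ works for bounded $g$, and we may assume that $g$ is large.

Put $U=(1-1/g)^{1/2}1_r$. If $r\ge r_0$, take $\nu$ from Proposition 3.1. If $r<r_0$, take $\nu=\nu[1_r]$ from Proposition 3.2 and use (1.4). In both cases $\nu$ and $U_*\nu$ are $K$-bounded with $K=g^C$, and $\nu$ is supported in
$$(\det S)^{1/r}\le D_0:=g^{C/g}\delta_{g,r}.$$

Choose $t=C_2g^{-2}\log g$, with $C_2$ absolute, so that $Ke^{-c_0g^2t}\le g^{-3}$. By (4.1) with $s=g/r$,
$$\int(\det S)^{g/r}d\nu_t\le e^{2g^2t}D_0^g=g^{2C_2}D_0^g.$$
Put $D_1=g^{(2C_2+7)/g}D_0$. By Markov's inequality, there is a compact set $\Omega\subset\{(\det S)^{1/r}\le D_1\}$ with $\nu_t(\mathcal Y\setminus\Omega)\le g^{-6}$.

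By compactness, there is a finite set $\mathcal Q$ of integral matrices such that each $S$ occurring in $\Omega$ satisfies
$$cQ\le S^{-1}\le(1+1/g)\,cQ$$
for some $Q\in\mathcal Q$ and $c>0$. None of these choices depends on $f$.

Suppose that, for all $Q\in\mathcal Q$,
$$\frac{4\pi}k\operatorname{ord}_Q(f)\ge\Big(1+\frac1g\Big)\Big(1+\frac2g\Big)D_1\,r(\det Q)^{1/r}.$$
Since $S^{-1}-(U\cdot S)^{-1}=S^{-1}/g$, we get on $\Omega$
$$\beta(S,U\cdot S)\ge\frac rg\Big(1+\frac2g\Big)+r\log\Big(1-\frac1g\Big)\ge\frac1{g^2}.$$
Proposition 4.1 now gives $g^{-2}\le Cg^{-3}$, which is false for large $g$. ∎

## 6. Boundary Divisors and Discriminants

A primitive integral $Q\in\mathcal P_r$ defines a divisor $D_Q$ over $\mathcal A_{g-r}$ in any toroidal compactification whose fan contains the ray of $\operatorname{diag}(Q,0)$. On the moduli stack, the order of $f$ along $D_Q$ is $\operatorname{ord}_Q(f)$ [F-C]. Put
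$$\Psi(Q):=\inf_{S\in\mathcal K_r}\operatorname{Tr}(QS).$$
Call $Q$ semistable if $Q/(\det Q)^{1/r}\in\mathcal K_r$. In that case $Q^{-1}$ is also semistable, so $\Psi(Q)=r(\det Q)^{1/r}$.

**Theorem 6.1.** *Fix $r$ and $Q\in\mathcal P_r$. Then*
$$\lim_{g\to\infty}\frac1g\,\sup_f\frac{\operatorname{ord}_Q(f)}k=\frac{\Psi(Q)}{4\pi^2e},$$
*where $f$ runs over the nonzero modular forms of genus $g$ and of any weight $k>0$. The forms of Theorem 5.1 attain this limit for all $r$ and $Q$.*

*Proof.* For the form of Theorem 5.1, every block $T_1$ with $a(T)\ne0$ lies in $\frac k{4\pi}\big(\min_{a\le r}\delta_{g,a}\big)\mathcal K_r$. The lower bound follows from (1.4).

For the upper bound, put $\rho=g/\pi e$, and fix $S_0\in\mathcal K_r$ and $\varepsilon>0$. As before it suffices to consider cusp forms. Suppose that for infinitely many $g$ there is one with
$$\frac{4\pi}k\operatorname{ord}_Q(f)\ge(1+3\varepsilon)\,\rho\operatorname{Tr}(QS_0).$$
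Multiply $Q$ by a small constant, so that $S_0':=(S_0^{-1}-Q)^{-1}$ is positive definite and
$$\log(\det S'_0/\det S_0)\le(1+\varepsilon)\operatorname{Tr}(QS_0).$$
Since $S_0'\ge S_0$, we have $S_0'\in\mathcal K_r$. Choose $U$ with $U\cdot S_0=S_0'$. By Proposition 3.2, $\nu=\nu[S_0]$ and $U_*\nu$ are $K$-bounded with $K=g^{O(1)}$.

Let $\Omega$ be the set where $S/\rho$ lies in a fixed small neighborhood of $S_0$. Because $Q$ is positive definite, we may choose the neighborhood so that, on $\Omega$,
$$S^{-1}-(U\cdot S)^{-1}\ge\frac{1+2\varepsilon}{1+3\varepsilon}\,\frac Q\rho.$$
Then $\beta(S,U\cdot S)\ge\varepsilon\operatorname{Tr}(QS_0)$ on $\Omega$, and this bound is independent of $g$.

Choose $t=O(g^{-2}\log g)$ with $Ke^{-c_0g^2t}\to0$. By (4.1), for each $x\ne0$ the $\nu_t$-means of $S[x]/(\rho S_0[x])$ and of its inverse tend to one. Hence $S/\rho\to S_0$ in probability, and $\nu_t(\Omega)\to1$. This contradicts Proposition 4.1. ∎

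We now return to (1.1). By a *family* we mean a semi-Abelian scheme over a smooth projective complex curve whose generic fiber is a principally polarized Abelian variety of dimension $g$. Let $h$ be the degree of its Hodge line bundle. At a degenerate fiber $p$, let $r_p$ be the toric rank and $Q_p\in\mathcal P_{r_p}$ the monodromy pairing. The number of components of the Néron fiber is $\phi_p=\det Q_p$ [F-C].

**Theorem 6.2.** *Let $g>1$.*

1. *There is a divisor $Z_0\subset\mathcal A_g$ such that every family not contained in $Z_0$ satisfies*
$$\sum_pr_p\,\delta_{g,r_p}\,\phi_p^{1/r_p}\le4\pi h.$$
2. *For every divisor $Z\subset\mathcal A_g$, some family not contained in $Z$ satisfies*
$$\sum_{p;\ r_p=g}g\,\delta_{g,g}\,\phi_p^{1/g}>g^{-C/g}\cdot4\pi h.$$

*Proof.* (1) Let $Z_0$ be the zero divisor of the form $f$ of Theorem 5.1. In a local parameter $q$ at $p$, the period matrix is $\frac{\log q}{2\pi i}\operatorname{diag}(Q_p,0)$ plus a holomorphic matrix. Thus $f$ gives a nonzero section of a line bundle of degree $kh$, vanishing at $p$ to order at least $\operatorname{ord}_{Q_p}(f)$. Apply (4.2).

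(2) Take $\mathcal Q$ from Theorem 5.2 with $r=g$, and let $\sigma_0=g^{C/g}\delta_{g,g}/4\pi$ be the constant in that theorem. Let $\bar X$ be a smooth projective toroidal compactification at level $3$, whose fan is $\Gamma_g$-invariant and contains the rays of $\mathcal Q$. For a boundary component $D$ with monodromy form $Q_D$, viewed as a $g\times g$ matrix, put $e_D=g(\det Q_D)^{1/g}$. Let $\lambda$ be the Hodge class, and put $\sigma=g^{1/g}\sigma_0$.

We claim that $\lambda-\sigma\sum e_DD$ is not pseudo-effective. Otherwise, since $\lambda$ is big, $\lambda-\sigma'\sum e_DD$ would be big for $\sigma_0<\sigma'<\sigma$. There would then be a nonzero form of level $3$ and weight $k>0$ vanishing to order at least $k\sigma'e_D$ along each $D$. The product of its conjugates would contradict Theorem 5.2.

By [B-D-P-P], a class which is not pseudo-effective has negative degree on some covering family of irreducible curves. Choose a member $B$ of such a family which lies neither in the boundary nor over $Z$. Its normalization carries a family with
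$$h<\sigma\sum_De_D\,(D\cdot B).$$
At each point $p$, the monodromy form is the sum of the forms $Q_D$ of the local boundary branches, weighted by their intersection multiplicities. Since $\det^{1/g}$ is superadditive on positive semidefinite matrices,
$$\sum_De_D\,(D\cdot B)\le\sum_{p;\ r_p=g}g\,\phi_p^{1/g}.$$
This proves (2). ∎

## Appendix. Proof of Lemma 3.2

Stirling's formula gives $\ell(v)=\frac12\log\frac v{2\pi}+O(1/v)$. For integers $v\ge1$ and $q\ge0$, it follows that
$$\ell(v+q)-\ell(v)\le\min\Big\{\tfrac12\log\Big(1+\frac qv\Big)+C,\ \frac{Cq}v\Big\}.$$
Put
$$D(p,q,s):=\sum_{x=1}^p\sum_{y=1}^q\big(\ell(x+y-1+s)-\ell(x+y-1)\big).$$
Telescoping in $s$ shows that $D$ is symmetric in its three arguments. Interchange $q$ and $s$, and use $\sum_{y\le s}\log(s/y)\le s$ and $\sum_{x,y\le s}(x+y-1)^{-1}\le2s$. We obtain
$$D(p,q,s)\le\frac{ps}2\Big(\log\Big(1+\frac qs\Big)+C\Big),\tag{A.1}$$
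$$D(p,q,s)\le Cqs\qquad(p\le s).\tag{A.2}$$

Write $\Lambda_a=\log\delta_{m+a,a}$, so that $\Lambda_r=\log\delta_{g,r}$. In (3.1), combine the pairs of type (i) with $\gamma(a,r-a)$, those of type (ii) with $\gamma(b,r-j)$, and those of type (iii) with $c(m,b)$. Using (2.3), we find $\Phi(0,0)=0$ and
$$\Phi(a,0)=\frac{an_a}2\Lambda_a+D(a,r-a,n_a)-n_ah_a\qquad(a\ge1),\tag{A.3}$$
$$\begin{aligned}\Phi(a,b)-\Phi(a,0)={}&D(b,r-j,j)+\sum_{x,y=1}^b\ell(x+y-1+a)+D(b,2m-2b+1,j)\\&+\sum_{1\le x<y\le b}\big(\ell(2m+2a+x+y)-\ell(2m-2b+x+y)\big)\\&-j(h_j-h_a+h'_b).\end{aligned}\tag{A.4}$$

*Proof of (2).* By (1.4), the first and last terms of (A.3) cancel up to $O(\log g)$. All the other terms of (A.3) and (A.4) are $O(\log g)$. ∎

*Proof of (1).* Constants may now depend on $C_1$. We use repeatedly that, for $1\le x\le r$,
$$\log x\ \ge\ \frac xr\log x\ \ge\ \frac xr\log r-1.\tag{A.5}$$
By definition, $\Lambda_a$ is the mean, with weights $m+i$ for $1\le i\le a$, of the numbers
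$$\alpha_i:=\frac1{m+i}\log\frac{\xi_{2m+2i}}{\xi_i}=\log(m+i)-\frac i{2(m+i)}\log i+O(1).$$
The total weight is $an_a/2$. Therefore
$$\Lambda_a=\log(m+a)-\theta_a\log a+O(1),\qquad\theta_a:=\frac{a+1}{2n_a}\le\frac12.\tag{A.6}$$

**The case $b=0$.** We claim that
$$\Phi(a,0)\le-\frac{an_a(r-a)}{2r}\,(\kappa_a\log r-C),\qquad\kappa_a=\begin{cases}1/2&(a\le r/2),\\3/4&(a>r/2).\end{cases}\tag{A.7}$$
For $a\ge1$, formula (A.3) reads
$$\Phi(a,0)=\frac{an_a}2\Big(\Lambda_a-\Lambda_r-\frac{r-a}r(\log r-C_1)\Big)+D(a,r-a,n_a).\tag{A.8}$$

Suppose $a\le r/2$. By (A.1), the last term is at most $\frac{an_a}2(\log\frac g{m+a}+C)$. Since $\theta_a\ge\frac ar\theta_r$, (A.5) and (A.6) give
$$\Lambda_a-\Lambda_r+\log\frac g{m+a}\le\theta_r\log r-\theta_a\log a+C\le\frac{r-a}{2r}\log r+C.$$
This proves (A.7) in this range.

Suppose $a>r/2$. For $a<i\le r$, the description of $\Lambda_i$ as a weighted mean gives
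$$\Lambda_{i-1}-\Lambda_i=\frac{2(m+i)}{in_i}(\Lambda_{i-1}-\alpha_i)=\frac{m\log i}{(2m+i)(2m+i+1)}+O\Big(\frac1i\Big)\le\frac{\log r+C}{4r},$$
because $(2m+i)^2\ge8mi$. Sum over $i$, and bound the last term of (A.8) by (A.2). This proves (A.7). In particular, $\Phi(a,0)\le0$ for large $r$.

**The case $b\ge1$.** By (A.1), the first three terms on the right of (A.4) are at most
$$\frac{bj}2\Big(\log\frac rj+C\Big),\qquad\frac{b^2}2(\log j+C),\qquad\frac{bj}2\Big(\log\frac mb+C\Big).$$
The fourth is at most $\sum_{x<y\le b}Cj/y\le Cbj$. For the last term we have
$$h_j-h_a=\frac b2\Big(\Lambda_r+\frac{r-a-j}r(\log r-C_1)\Big),\qquad h'_b\ge\frac b2\Big(\log m-\frac12\log b-C\Big),$$
where the inequality is (A.6) applied to $\delta_{m,b}$. Hence
$$\frac{2\big(\Phi(a,b)-\Phi(a,0)\big)}{bj}\le\frac{a+j}r\log r-\frac aj\log j-\frac12\log b-\Lambda_r+C.$$

Since $m\ge b$, we have $1-\theta_r=\frac12+\frac mn\ge\frac12+\frac b{4r}$. By (A.6), $\Lambda_r\ge(\frac12+\frac b{4r})\log r-C$. Apply (A.5) to $j$ and $b$, and use $b\le r-a$. The right-hand side above is then at most
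$$\Big(\frac ar+\frac b{4r}-\frac12\Big)\log r+C\le\Big(\frac{3a}{4r}-\frac14\Big)\log r+C.$$

On the other hand, $n_a\ge j$ and $r-a\ge b$. So for large $r$, (A.7) gives
$$\frac{2\,\Phi(a,0)}{bj}\le-\kappa_a\frac ar\log r+C.$$
Adding the two estimates, we get
$$\frac{2\,\Phi(a,b)}{bj}\le\Big(\Big(\frac34-\kappa_a\Big)\frac ar-\frac14\Big)\log r+C\le-\frac18\log r+C.$$
This is negative for $r\ge r_0$, with $r_0$ depending only on $C_1$. ∎
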